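# On the Whitham Equations for the Defocusing NLS Hierarchy with Arbitrary Step Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Riemann problem for the Whitham equations of every flow of the defocusing nonlinear Schrödinger (NLS) hierarchy, allowing both Riemann invariants to jump. Among self-similar solutions of all genera there is exactly one with the given data. If the linear group velocity is a polynomial of degree $n$, the genus is at most $\lfloor n/2\rfloor+1$, and this bound is sharp. For the complex modified KdV (mKdV) equation, explicit algebraic inequalities decide whether a two phase region occurs. We also prove that the Whitham solution gives the weak zero dispersion limit of the mass density when the step is smoothed on the scale of the dispersion. The proofs rest on a two-sided obstacle problem and require neither strict hyperbolicity nor genuine nonlinearity.

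## 1. Introduction

In [14], Kodama, Pierce and Tian constructed self-similar solutions of the Whitham equations for the defocusing complex mKdV equation

$$
\psi_t+\frac32|\psi|^2\psi_x-\frac{\epsilon^2}{4}\psi_{xxx}=0 . \tag{1.1}
$$

As for the higher KdV flows [18, 19], strict hyperbolicity and genuine nonlinearity both fail. They treated steps in which one Riemann invariant is constant and found eight types of solutions, all of genus at most one. Here we remove the restrictions on the step and on the flow. We also prove uniqueness and convergence of the dispersive solution.

Write $\psi=\sqrt\rho\,e^{i\theta/\epsilon}$ and $v=\theta_x$. The Riemann invariants of the dispersionless equations are $\alpha=v/2+\sqrt\rho$ and $\beta=v/2-\sqrt\rho$. We consider the general step

$$
(\alpha,\beta)(x,0)=\begin{cases}(\alpha_-,\beta_-),&x<0,\\ (\alpha_+,\beta_+),&x>0,\end{cases}\qquad \alpha_\pm>\beta_\pm . \tag{1.2}
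$$

A flow of the hierarchy is labeled by a real polynomial $V$ of degree $n\ge1$. Its linearization at $\psi=0$ has the solutions $\exp(2i(\xi x-\Theta(\xi)t)/\epsilon)$, where $\Theta(\xi)=\int_0^\xi V$. The choice $V=3\xi^2$ gives (1.1), and $V=8\xi$ gives the NLS equation $i\epsilon\psi_t+2\epsilon^2\psi_{xx}-4|\psi|^2\psi=0$. Combinations of the two give the Hirota equation.

For the NLS equation, the Whitham solutions with data (1.2) were classified in [8]; see [2] for several jumps. They were justified by nonlinear steepest descent in [12, 23]. Self-similar transitions between finite-gap states were studied by Bikbaev [1].

For (1.1), Wang, Xu and Xuan [22] classified the wave patterns of general steps by modulation theory and compared them with numerical simulations. Rigorous asymptotics are known for real steps, where $\beta_\pm=-\alpha_\pm$ [21, 24]. In [21] a symmetric curve of genus two appears and is reduced to an elliptic curve. Transition regions for the Hirota equation with real steps are treated in [16]. We know of no earlier proof of uniqueness among all genera, or of convergence, for general steps and a flow with $n\ge2$.

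Our results are as follows.

1. For every $V$ and every step (1.2), there is exactly one self-similar Whitham solution. It consists of finitely many analytic pieces, and its genus obeys the sharp bound $g\le\lfloor n/2\rfloor+1$ (Theorem 3.1). Existence and uniqueness also hold for finite-gap end states.
2. For (1.1), genus two occurs if and only if $\beta_-<\beta_+<\alpha_+<\alpha_-$ and two explicit rational inequalities hold (Theorem 4.1).
3. If the step is smoothed over a length of order $\epsilon$, then $|\psi|^2$ converges weakly to the mean density of the Whitham solution (Theorem 5.1).

As an example, take (1.1) with $(\alpha_-,\beta_-)=(3,-2)$ and $(\alpha_+,\beta_+)=(1,-1)$. There is then a sector of the $x$-$t$ plane in which the solution has six Riemann invariants,

$$
(u_1,\dots,u_6)=(3,\,u_2,\,1,\,-1,\,u_5,\,-2),\qquad \frac xt=\mu_2=\mu_5 ,
$$

where the $\mu_i$ are the eigenspeeds. No self-similar solution with only zero and single phase regions exists for these data.

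The third result concerns the mass density only. It does not give the pointwise asymptotics that steepest descent provides in the cases cited above. It applies to every smooth solution whose derivatives are bounded on finite time intervals. We prove that such solutions exist for (1.1), but not for the other flows.

The variational description of zero dispersion limits is due to Lax and Levermore [15]. It was carried over to the defocusing NLS hierarchy in [13], and two-sided constraints appear in [6]. Our derivation of an algebraic equation for the minimizer adapts a device from the theory of equilibrium measures [5, 17]. For earlier bounds on the genus in the KdV case, see [11]. The convergence proof borrows the argument function of trace formulae [4] and the use of subharmonic growth bounds from orthogonal polynomials [20].

The paper is arranged as follows. Section 2 reduces the Whitham equations to four sign conditions, and Section 3 solves them. Section 4 treats the two phase solutions for mKdV. Section 5 proves convergence. The Appendix constructs global solutions of (1.1).

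## 2. The Whitham Equations

A *gap set* of genus $g\ge-1$ is a set

$$
J=(u_2,u_1)\cup\dots\cup(u_{2g+2},u_{2g+1}),\qquad u_1>\dots>u_{2g+2}.
$$

Its components are *gaps*, and those of $\mathbb R\setminus J$ are *bands*. The empty set, with $g=-1$, is the vacuum. The data (1.2) correspond to $J_\pm=(\beta_\pm,\alpha_\pm)$.

Let $R(z)=\prod(z-u_i)$, and take $\sqrt R\sim z^{g+1}$ in the upper half-plane $\mathbb C_+$. Values at real points $\xi$ are limits from above unless stated otherwise. For each real polynomial $W$ there is a unique real polynomial $P[W]$ such that

$$
\frac{P[W]}{\sqrt R}=W+O(z^{-2}),\qquad \int_{u_{2j}}^{u_{2j-1}}\frac{P[W]}{\sqrt R}\,d\xi=0,\quad j=1,\dots,g+1 . \tag{2.1}
$$

Indeed, for $g\ge0$ the first condition leaves $g$ coefficients free and makes the sum of the integrals vanish. The remaining linear system is nonsingular, because a nonzero polynomial of degree less than $g$ cannot change sign in $g$ gaps. If $W\ne0$, then $P[W]$ has degree $g+1+\deg W$ and changes sign in every gap.

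The Whitham equations are [10, 13, 14]

$$
\frac{\partial u_i}{\partial t}+\mu_i\frac{\partial u_i}{\partial x}=0,\qquad \mu_i=\frac{P[V](u_i)}{P[1](u_i)} . \tag{2.2}
$$

Define $p=z+O(1/z)$ and $q=\Theta+O(1/z)$ in $\mathbb C_+$ by $p'=P[1]/\sqrt R$ and $q'=P[V]/\sqrt R$. Both functions are real on the bands. For smooth $u_i$, equations (2.2) are equivalent to the conservation law [9, 10]

$$
\partial_tp+\partial_xq=0,\qquad z\in\mathbb C_+ , \tag{2.3}
$$

which remains meaningful when the genus changes.

**Lemma 2.1.** *Suppose $P[W]=AB$, where $B$ is monic of degree $g+1$ with one zero in each gap and $A$ has no zeros in $J$. Let $\Gamma$ be a primitive of $P[W]/\sqrt R$ that is real on the bands. Then $\Gamma'$ has the sign of $A$ on the bands, and $\operatorname{Im}\Gamma$ has the sign of $A$ in the gaps.*

*Proof.* On the bands, $B/\sqrt R>0$. In a gap, $\operatorname{Im}(B/\sqrt R)$ is positive to the left of the zero of $B$ and negative to the right of it. Finally, $\operatorname{Im}\Gamma$ vanishes at both ends of the gap. ∎

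In particular, $p'>0$ on the bands, and $\gamma:=\operatorname{Im}p|_{\mathbb R}$ is positive on $J$. Since $P[1](u_i)\neq0$, the function $\gamma$ vanishes like a square root at each $u_i$. Poisson's formula gives

$$
p(z)=z+\frac1\pi\int\frac{\gamma(\xi)\,d\xi}{\xi-z},\qquad \operatorname{Im}p>0,\quad \operatorname{Re}p'>0\quad\text{in }\mathbb C_+ . \tag{2.4}
$$

For a gap set $J$ and a real number $y$, put

$$
\phi=yp-q,\qquad f(\xi)=\operatorname{Im}\phi(\xi),\qquad D(\xi)=\operatorname{Re}\phi'(\xi).
$$

Then $f=0$ on the bands and $D=0$ in the gaps. Apart from finitely many points, $f\neq0$ in the gaps and $D\ne0$ on the bands. Writing $|\partial|$ for the Fourier multiplier $|k|$, we have

$$
\phi=yz-\Theta+h,\qquad h(z)=\frac1\pi\int\frac{f(\xi)\,d\xi}{\xi-z},\qquad D=y-V-|\partial|f . \tag{2.5}
$$

If $J$ depends only on $y=x/t$, then $t(\partial_tp+\partial_xq)=p-\partial_y\phi$. This leads to the following definition.

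**Definition 2.2.** A *self-similar solution* with end states $J_\pm$ is a family of gap sets $J(y)$, $y\in\mathbb R$, such that:

- $J(y)=J_\pm$ for all sufficiently large $\pm y$;
- for each $z\in\mathbb C_+$, the function $\phi(z;y)$ is locally absolutely continuous in $y$, with $\partial_y\phi=p$.

No bound on the genus and no entropy condition is imposed. The functions $p$ and $q$ remain continuous when a gap or a band shrinks to a point. The definition therefore includes piecewise smooth solutions of (2.2) matched at their edges as in [14].

We call $J$ *admissible at $y$* if, almost everywhere,

$$
f\ge0\ \text{ off } J_-,\qquad f\le0\ \text{ off } J_+,\qquad D\ge0\ \text{ on } J_-,\qquad D\le0\ \text{ on } J_+ . \tag{2.6}
$$

**Lemma 2.3.** *If $J(\cdot)$ is a self-similar solution, then $J(y)$ is admissible at $y$ for every $y$.*

*Proof.* By (2.4), $\operatorname{Im}\phi$ and $\operatorname{Re}\phi'$ increase with $y$ at each point of $\mathbb C_+$. Differentiation in $z$ under the $y$-integral is allowed, by Harnack's inequality for $\operatorname{Im}p$. Hence $f$ and $D$ are nondecreasing in $y$.

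For large negative $y$ we have $f=0$ off $J_-$ and $D=0$ on $J_-$. This gives the first and third conditions in (2.6). Large positive $y$ gives the other two. ∎

## 3. Self-Similar Solutions

In this section $J_\pm$ are arbitrary gap sets, and $e_1,\dots,e_\nu$ are their distinct endpoints. For the data (1.2), $\nu\le4$.

**Theorem 3.1.** *Let $V$ be a real polynomial of degree $n\ge1$.*

1. *There is exactly one self-similar solution with end states $J_\pm$. For each $y$, $J(y)$ is the only gap set admissible at $y$.*
2. *Each $u_i$ either is one of the $e_j$ or satisfies $\mu_i=y$. Moreover $2g+2\le n+\nu$, so that $g\le\lfloor n/2\rfloor+1$ for the data (1.2).*
3. *Finitely many rays divide $t>0$ into sectors in which $g$ is constant and the $u_i$ are analytic solutions of (2.2). Across these rays, gaps and bands appear or disappear only with zero length.*
4. *For every $n$, the value $g=\lfloor n/2\rfloor+1$ is attained for some $V$ of degree $n$ and some data (1.2).*

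We prove the theorem through four lemmas. On the real functions in $H^{1/2}(\mathbb R)$ that vanish off $J_-\cup J_+$, the quadratic form

$$
\mathcal E(f)=\langle|\partial|f,f\rangle=\frac1{2\pi}\iint\frac{(f(\xi)-f(\eta))^2}{(\xi-\eta)^2}\,d\xi\,d\eta
$$

is the square of an equivalent Hilbert norm. The first two conditions of (2.6) define a closed convex cone $\mathcal K$ in this space. The functional

$$
\mathcal I_y(f)=\tfrac12\mathcal E(f)-\int(y-V)f\,d\xi
$$

has a unique minimizer $f_y$ on $\mathcal K$. It is the projection onto $\mathcal K$ of a vector depending affinely on $y$, so it is Lipschitz in $y$. With $D_y=y-V-|\partial|f_y$, it is characterized within $\mathcal K$ by

$$
\langle D_y,k\rangle\le0\quad\text{for all }k\in\mathcal K,\qquad \langle D_y,f_y\rangle=0 . \tag{3.1}
$$

**Lemma 3.2.** *If $J$ is admissible at $y$, then $f=f_y$. Hence at most one gap set is admissible at $y$.*

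*Proof.* The functions $f'$ and $D$ have at worst inverse square root singularities. Thus $f\in\mathcal K$ and $D\in L^{3/2}_{\rm loc}$, and the pairings in (3.1) are ordinary integrals. By (2.6), $Dk\le0$ almost everywhere for each $k\in\mathcal K$, while $Df=0$. So (3.1) holds. Finally, $f$ determines $J$, because $J$ and $\{f\ne0\}$ differ by a finite set. ∎

**Lemma 3.3.** *For every $y$ there is an admissible gap set $J(y)$, and it satisfies part 2 of the theorem.*

*Proof.* Put $f=f_y$ and $W=y-V$, and define $h$ and $\phi$ by (2.5).

Let $\zeta$ be a smooth real function with bounded derivative that vanishes at every $e_j$. For small $\tau$, the diffeomorphism $\xi\mapsto\xi+\tau\zeta(\xi)$ preserves $J_\pm$. Composition with its inverse therefore preserves $\mathcal K$. The derivative of $\mathcal I_y$ along this variation is

$$
\Lambda(\zeta)=\frac1{4\pi}\iint\frac{(f(\xi)-f(\eta))^2}{(\xi-\eta)^2}
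\Big[\zeta'(\xi)+\zeta'(\eta)-2\frac{\zeta(\xi)-\zeta(\eta)}{\xi-\eta}\Big]d\xi\,d\eta-\int f\,(W\zeta)'\,d\xi ,
$$

and it must vanish. By linearity, there are real $c_j$ such that $\Lambda(\zeta)=\sum c_j\zeta(e_j)$ for every smooth, possibly complex, $\zeta$ with bounded derivative.

Take $\zeta=1/(\xi-z)$ with $z\in\mathbb C_+$. The bracket equals $-(\xi-\eta)^2(\xi-z)^{-2}(\eta-z)^{-2}$. Since $\int(\xi-z)^{-2}d\xi=0$, the first term of $\Lambda$ is $\frac\pi2h'(z)^2$. Also,

$$
\int f\,(W\zeta)'\,d\xi=T(z)-\pi W(z)h'(z),\qquad T(z)=\int f(\xi)\,\partial_\xi\frac{W(\xi)-W(z)}{\xi-z}\,d\xi ,
$$

where $T$ is a real polynomial of degree at most $n-2$. Because $\phi'=W+h'$, we obtain

$$
\phi'(z)^2=W(z)^2+\frac2\pi T(z)+\frac2\pi\sum_{j=1}^{\nu}\frac{c_j}{e_j-z}=:\mathcal R_y(z). \tag{3.2}
$$

The real rational function $\mathcal R_y$ is a square in $\mathbb C_+$, so its nonreal zeros have even order. It is positive near $\pm\infty$. Let $u_1>\dots>u_{2g+2}$ be the real points at which it has odd order, and let $J(y)$ be the corresponding gap set. Then $\phi'=Q/\sqrt R$ for a real polynomial $Q$. In particular, $\phi$ is continuous up to $\mathbb R$, and $f=\operatorname{Im}\phi$ is constant on each band.

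Suppose this constant were nonzero on some band. On a subinterval avoiding the $e_j$, small perturbations of $f$ of either sign would remain in $\mathcal K$. Then $D_y=\phi'$ would vanish on that interval, which is impossible.

Thus $f=0$ on all bands, and the integral of $\phi'$ over each gap is zero. Since $\phi'=W+O(z^{-2})$, we conclude that $Q=P[W]$ and $\phi=yp-q$. The conditions on $f$ in (2.6) hold because $f\in\mathcal K$. Those on $D$ follow from (3.1), with nonnegative test functions supported in $J_+$ and nonpositive ones supported in $J_-$.

If $u_i$ is not one of the $e_j$, then $\mathcal R_y$ has no pole at $u_i$. Hence $Q(u_i)=0$, which says that $\mu_i=y$. The polynomial $Q$ has degree $g+1+n$ and a zero inside each gap. So at most $n$ of the $u_i$ are zeros of $Q$, and $2g+2\le n+\nu$. ∎

**Lemma 3.4.** *The family $J(y)$ is a self-similar solution, and*

$$
f_{y_2}-f_{y_1}=\int_{y_1}^{y_2}\gamma_{J(y)}\,dy . \tag{3.3}
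$$

*Proof.* For a fixed gap set $J$,

$$
f=\Big(y-\frac{\operatorname{Im}q}{\gamma}\Big)\gamma\ \text{ on }J,\qquad D=\Big(y-\frac{P[V]}{P[1]}\Big)p'\ \text{ off }J. \tag{3.4}
$$

The first quotient is bounded, and the second is bounded on bounded sets. Hence $J_\pm$ is admissible for large $\pm y$, and $J(y)=J_\pm$ there by Lemma 3.2.

Being Lipschitz with values in a Hilbert space, $f_y$ is differentiable for almost every $y$ and is the integral of its derivative. Fix a point $y$ of differentiability, and call the derivative $\dot f$.

On $J_-\cap J_+$ we have $D_y=0$, so almost every point of a band of $J(y)$ lies outside $J_-$ or outside $J_+$. At such points $f_y=0$, while $f_{y'}$ has one sign for all $y'$. Difference quotients from the two sides then give $\dot f=0$ off $J(y)$.

Similarly, $D_y=0$ on $J(y)\cap J_\pm$, while $\pm D_{y'}\le0$ there for all $y'$. Hence $1-|\partial|\dot f=0$ in the open set $J(y)\cap(J_-\cup J_+)$. This set is $J(y)$ with at most finitely many points removed.

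By (2.4), $\gamma_{J(y)}$ has both of these properties. The difference $\dot f-\gamma_{J(y)}$ vanishes off the open set just described and is $\mathcal E$-orthogonal to test functions supported in it. Such test functions are dense among the $H^{1/2}$ functions vanishing off the set, since it is a finite union of intervals and points have zero capacity. Therefore $\dot f=\gamma_{J(y)}$.

This proves (3.3). Formulae (2.4) and (2.5) now give $\partial_y\phi=p$. ∎

Lemmas 2.3 and 3.2–3.4 establish parts 1 and 2.

**Lemma 3.5.** *The indicator function of $J(y)$ depends continuously on $y$ in $L^1(\mathbb R)$, and part 3 of the theorem holds.*

*Proof.* By (3.2), $\mathcal R_y\prod(z-e_j)$ is a polynomial of fixed degree. Its values in $\mathbb C_+$ are continuous in $y$, and so are its coefficients. Up to finite sets, $J(y)$ equals $\{\mathcal R_y<0\}$ and lies in $J_-\cup J_+$. Dominated convergence gives the first assertion.

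We next use two results from tame geometry.

- Integrals of semialgebraic functions depending on parameters are sums of products of globally subanalytic functions and their logarithms [3]. They are therefore definable in the structure $\mathbb R_{\rm an,exp}$.
- In that structure, a definable subset of $\mathbb R$ is a finite union of points and intervals. A definable function of one variable is analytic and monotone on each of finitely many intervals, whose union omits only finitely many points of its domain [7].

For fixed $g$, the functions $f$ and $D$ are built by algebraic operations from complete and incomplete integrals of $\xi^k|R|^{-1/2}$. Thus the set of admissible $(y,u_1,\dots,u_{2g+2})$ is definable. By part 1 it is the graph of a function, and by part 2 only finitely many $g$ occur. This gives the finite decomposition into sectors.

In each sector, part 2 and analyticity imply $(\mu_i-y)\,du_i/dy=0$, which is (2.2). The $u_i$ have one-sided limits on the boundary rays, and the $L^1$ continuity gives the stated matching. ∎

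It remains to prove part 4. For $n=1$, the NLS dispersive shock has genus one [8]. For $n\ge2$, put $k=\lfloor n/2\rfloor$ and choose

$$
\beta_-<\eta_1<\dots<\eta_{2k-1}<\beta_+<\alpha_+<\eta_{2k}<\alpha_- .
$$

Let $J$ be the gap set with these $2k+4$ endpoints. It has genus $k+1$. Let $A=-\prod(z-\eta_j)$, multiplied by $\alpha_-+1-z$ if $n$ is odd.

Since $A$ has one sign in each gap, there is a unique monic $B$ of degree $k+2$ such that $AB/\sqrt R$ integrates to zero over every gap. The linear system for $B$ is nonsingular for the same reason as in (2.1), and $B$ has one zero in each gap. The vanishing of the integrals removes the residue at infinity, so $AB=P[W]$ for a polynomial $W$ of degree $n$.

Take $V=-W$ and $y=0$. The polynomial $A$ is positive on the bounded bands and negative in every gap except $J_+$. By Lemma 2.1, $J$ is admissible. This completes the proof of Theorem 3.1. ∎

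## 4. Two Phase Solutions for the mKdV Equation

We now take $V=3\xi^2$ and the data (1.2), so that $g\le2$. For a single gap $J=(\beta,\alpha)$, put $s=(\alpha+\beta)/2$ and $d=(\alpha-\beta)/2$. Up to real constants, $p=\sqrt R$ and $q=(z^2+sz+s^2+d^2/2)\sqrt R$. Thus (3.4) reads $f=(y-S)\gamma$ and $D=(y-L)p'$, where

$$
S(\xi;\alpha,\beta)=\xi^2+s\xi+s^2+\frac{d^2}2,\qquad
L(\xi;\alpha,\beta)=3\xi^2-\frac{3d^2}{2}\,\frac{\xi+s}{\xi-s}. \tag{4.1}
$$

These are the soliton speed and the linear group velocity on the plane wave $(\alpha,\beta)$.

**Theorem 4.1.** *The self-similar solution has genus two for some $y$ if and only if*

$$
\beta_-<\beta_+<\alpha_+<\alpha_- \tag{4.2}
$$

*and*

$$
L(\alpha_-;\alpha_+,\beta_-)>S(\beta_+;\alpha_+,\beta_-),\qquad
L(\beta_-;\alpha_-,\beta_+)>S(\alpha_+;\alpha_-,\beta_+). \tag{4.3}
$$

*In that case the values of $y$ with $g=2$ form one open interval, on which*

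$$
u_1=\alpha_-,\quad u_3=\alpha_+,\quad u_4=\beta_+,\quad u_6=\beta_-,\qquad \frac xt=\mu_2=\mu_5 . \tag{4.4}
$$

*For all other data (1.2), $g\le1$ everywhere.*

*Proof.* Suppose that two of the $u_i$, say $\eta_1<\eta_2$, are zeros of $Q=P[y-V]$. Counting zeros shows that Lemma 2.1 applies with $A=-3(z-\eta_1)(z-\eta_2)$. Hence

$$
f,\,D\ge0\ \text{ on }(\eta_1,\eta_2),\qquad f,\,D\le0\ \text{ outside }[\eta_1,\eta_2]. \tag{4.5}
$$

Let $g=2$. By the count in Lemma 3.3, exactly two of the $u_i$ are zeros of $Q$. The other four are $\alpha_\pm,\beta_\pm$, which must therefore be distinct. Let $e$ be one of these four.

If $e\in(\eta_1,\eta_2)$, then $f>0$ on the gap side of $e$ and $D>0$ on its band side. By (2.6), the gap side lies in $J_+$ and the band side does not. So $e$ is an endpoint of $J_+$. In the same way, if $e\notin[\eta_1,\eta_2]$, then $e$ is an endpoint of $J_-$. Since $\eta_1$ and $\eta_2$ lie in the closure of $J_-\cup J_+$, it follows that

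$$
\beta_-<\eta_1<\beta_+<\alpha_+<\eta_2<\alpha_- .
$$

This proves (4.2) and (4.4).

Now assume (4.2). Then $J_+\subset J(y)\subset J_-$ for every $y$. Put $T_1=(\alpha_+,\alpha_-)$ and $T_2=(\beta_-,\beta_+)$. On these intervals $f_y\le0$, and $f_y$ is nondecreasing in $y$ by (3.3). Hence the measure of $J(y)\cap T_j$ is nonincreasing in $y$. By Lemma 3.5 it passes continuously from $|T_j|$ to $0$. It lies strictly between these values on a nonempty open interval $Y_j$.

If $g=2$, then $y\in Y_1\cap Y_2$ by (4.4). Conversely, if $y\in Y_1\cap Y_2$, each $T_j$ contains one of the $u_i$, which is a zero of $Q$. Comparing (4.5) with (2.6) shows that

$$
J(y)=(\beta_-,\eta_1)\cup(\beta_+,\alpha_+)\cup(\eta_2,\alpha_-).
$$

So the two phase region is exactly $Y_1\cap Y_2$.

This intersection is empty precisely when one interval precedes the other. The interval $Y_1$ precedes $Y_2$ if and only if the single gap $(\beta_-,\alpha_+)$ is admissible for some $y$. With $S,L,s,d$ evaluated for this gap, that condition is

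$$
\sup_{T_1}L\le\inf_{T_2}S . \tag{4.6}
$$

We claim that (4.6) is equivalent to $L(\alpha_-)\le S(\beta_+)$. Necessity follows by continuity. For sufficiency, (4.1) gives

$$
L(\alpha_+)=S(\alpha_+),\qquad L'(\xi)=6\xi+\frac{3d^2s}{(\xi-s)^2},\qquad L'(\alpha_+)=3(2\alpha_++s),
$$

$$
S(\alpha_+)-S(\beta_+)=(\alpha_+-\beta_+)\kappa,\qquad \kappa:=\alpha_++\beta_++s>3s .
$$

On $T_1$, the function $L$ is increasing if $s\ge0$ and convex if $s<0$.

If $\kappa>0$, then $L'(\alpha_+)>0$, so $L$ is increasing in both cases. This gives $L(\alpha_-)>S(\alpha_+)>S(\beta_+)$.

Hence $L(\alpha_-)\le S(\beta_+)$ forces $\kappa\le0$, and so $s<0$. Then $L$ is convex on $T_1$ and $S(\alpha_+)\le S(\beta_+)$. Also $S$ is decreasing on $T_2$, because $2\beta_++s<\kappa\le0$. Therefore

$$
\sup_{T_1}L=\max\{S(\alpha_+),L(\alpha_-)\}\le S(\beta_+)=\inf_{T_2}S ,
$$

which proves the claim.

Thus $Y_1$ precedes $Y_2$ exactly when the first inequality in (4.3) fails. Since $V$ is even, reflection in $\xi$ shows that $Y_2$ precedes $Y_1$ exactly when the second fails. ∎

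For the example in the Introduction, (4.3) reads $1377/56>23/8$ and $10>5$.

## 5. The Zero Dispersion Limit

Put $s_\pm=(\alpha_\pm+\beta_\pm)/2$ and $d_\pm=(\alpha_\pm-\beta_\pm)/2$. Let $\psi_0$ be any smooth function such that

$$
\psi_0(x)=d_\pm e^{i(2s_\pm x+\theta_\pm)}\qquad\text{for }\pm x\ge x_0>0, \tag{5.1}
$$

with real constants $\theta_\pm$. Let $\psi$ solve the flow labeled by $V$, with $\epsilon=1$ and data $\psi_0$. Then $\psi^\epsilon(x,t)=\psi(x/\epsilon,t/\epsilon)$ solves the flow with dispersive parameter $\epsilon$, and its data agree with (1.2) for $|x|\ge\epsilon x_0$.

We call $\psi$ *regular* if it is smooth and if it and its $x$-derivatives are bounded on each strip $\mathbb R\times[0,T]$. No bound uniform in $T$ is assumed.

**Theorem 5.1.** *Let $\psi$ be a regular solution with data (5.1). Let $J(y)$ be the solution of Theorem 3.1, and put*

$$
\overline\rho(y)=\frac2\pi\int\gamma_{J(y)}(\xi)\,d\xi .
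$$

*Then, for all $t>0$ and $x_1<x_2$,*

$$
\lim_{\epsilon\to0}\int_{x_1}^{x_2}|\psi^\epsilon(x,t)|^2dx=\int_{x_1}^{x_2}\overline\rho(x/t)\,dx . \tag{5.2}
$$

*For the mKdV equation, a regular solution exists for every $\psi_0$ of the form (5.1).*

By (2.4), $p=z-\overline\rho/(2z)+O(z^{-2})$. For a single gap, $\overline\rho=(\alpha-\beta)^2/4$. The existence statement is proved in the Appendix.

### 5.1. The Lax pair

The flow is the compatibility condition of

$$
\Psi_x=\begin{pmatrix}iz&\psi\\ \bar\psi&-iz\end{pmatrix}\Psi,\qquad \Psi_t=M\Psi . \tag{5.3}
$$

To define $M$, consider the Riccati equations for $r_+=\Psi_2/\Psi_1$ and $r_-=\Psi_1/\Psi_2$,

$$
\partial_xr_+=\bar\psi-2izr_+-\psi r_+^2,\qquad \partial_xr_-=\psi+2izr_--\bar\psi r_-^2 . \tag{5.4}
$$

They have formal solutions $\hat r_+=\bar\psi/(2iz)+\cdots$ and $\hat r_-=-\psi/(2iz)+\cdots$ in powers of $1/z$, with differential polynomials as coefficients. The matrix $M$ is the polynomial part of $-i\Theta X\sigma_3X^{-1}$, where

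$$
X=\begin{pmatrix}1&\hat r_-\\ \hat r_+&1\end{pmatrix},\qquad\sigma_3=\operatorname{diag}(1,-1).
$$

Both matrices in (5.3) are traceless, so the determinant of two solutions is independent of $x$ and $t$. If $\Psi$ is a solution, so is $\Psi^*(z)=(\overline{\Psi_2(\bar z)},\overline{\Psi_1(\bar z)})^T$.

Let $\Sigma_\pm=\mathbb R\setminus J_\pm$. In $\mathbb C\setminus\Sigma_\pm$, define analytic functions $k_\pm$ and $\omega_\pm$ by

$$
k_\pm^2=(z-\alpha_\pm)(z-\beta_\pm),\quad \operatorname{Im}k_\pm>0,\qquad \omega_\pm^2=i(z-s_\pm+k_\pm)/d_\pm .
$$

Let $\Psi_\pm$ be the solutions of (5.3) given at $t=0$, for $\pm x\ge x_0$, by

$$
\Psi_+=e^{ik_+x}e^{i(s_+x+\theta_+/2)\sigma_3}\begin{pmatrix}\omega_+\\1/\omega_+\end{pmatrix},\qquad
\Psi_-=ie^{-ik_-x}e^{i(s_-x+\theta_-/2)\sigma_3}\begin{pmatrix}1/\omega_-\\-\omega_-\end{pmatrix}.
$$

They are analytic in $\mathbb C\setminus\Sigma_\pm$, continuous up to either side of $\Sigma_\pm$, and never zero. They satisfy $\Psi_\pm^*=\Psi_\pm$. From now on, $r_+$ is the ratio formed from $\Psi_+$ and $r_-$ is the ratio formed from $\Psi_-$.

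For $z\in\mathbb C_+$, the solution $\Psi_\pm$ is square integrable near $x=\pm\infty$ at $t=0$. This persists for $t>0$, because $M$ is bounded on strips. The identity

$$
\partial_x(|\Psi_1|^2-|\Psi_2|^2)=-2\operatorname{Im}z\,\|\Psi\|^2
$$

then gives $|r_\pm|<1$ in $\mathbb C_+$. On the real axis, the quantities

$$
N_+=|\Psi_{+,1}|^2(1-|r_+|^2),\qquad N_-=|\Psi_{-,2}|^2(1-|r_-|^2) \tag{5.5}
$$

are independent of $x$ and $t$. They equal $2|k_\pm|/d_\pm$ on $\Sigma_\pm$ and vanish on $J_\pm$.

The function

$$
a(z)=\det(\Psi_+,\Psi_-)=\Psi_{+,1}\Psi_{-,2}(1-r_+r_-) \tag{5.6}
$$

is also independent of $x$ and $t$, and has no zeros in $\mathbb C_+$. Near any real point $e$ it is analytic in $\sqrt{z-e}$. Hence $\log|a|$ is locally integrable on $\mathbb R$ to every power.

At $t=0$, integrate (5.4) from $x=\pm x_0$. One integration by parts and Gronwall's inequality give $r_\pm=O(1/z)$ on $[-x_0,x_0]$. Consequently, at $x=t=0$,

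$$
r_\pm=O(1/z),\qquad |\Psi_{+,1}|\asymp|\Psi_{-,2}|\asymp|z|^{1/2},\qquad |a|\asymp|z| \tag{5.7}
$$

as $z\to\infty$ in the closed upper half-plane.

Define, continuously in $(x,t)$ and with value zero at the origin,

$$
h_+=\log\frac{\Psi_{+,1}(x,t)}{\Psi_{+,1}(0,0)}-i(xz-t\Theta),\qquad
h_-=\log\frac{\Psi_{-,2}(x,t)}{\Psi_{-,2}(0,0)}+i(xz-t\Theta).
$$

By a *cone* we mean a set $\vartheta\le|\arg z|\le\pi-\vartheta$ with $\vartheta>0$.

**Lemma 5.2.** *For fixed $(x,t)$, the functions $h_\pm$ are continuous and $O((1+|z|)^{n+1})$ on the closed upper half-plane. In the upper half of every cone,*

$$
h_\pm=\pm\frac{m(x,t)}{2iz}+O(z^{-2}),\qquad \partial_xm=|\psi|^2 .
$$

*Proof.* We have $\partial_xh_+=\psi r_+$ and $\partial_th_+=M_{11}+M_{12}r_++i\Theta$. The first assertion follows from $|r_+|\le1$.

Let $r^{(j)}$ be $\hat r_+$ truncated after the term in $z^{-j}$. The difference $e=r_+-r^{(j)}$ is bounded and satisfies

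$$
e_x=-\big(2iz+\psi(r_++r^{(j)})\big)e+O(z^{-j}).
$$

For large $z$ in a cone, the coefficient of $e$ has real part at least $\operatorname{Im}z$. Integration from $x=+\infty$ gives $e=O(z^{-j-1})$, uniformly on strips. So $\hat r_+$ is the asymptotic expansion of $r_+$.

By the definition of $M$, we have $M_{11}+M_{12}\hat r_+=-i\Theta+O(1/z)$. This gives the expansion of $h_+$, and $h_-$ is treated in the same way. By (5.6), $h_++h_-=O(z^{-2})$, so their leading coefficients are opposite. ∎

### 5.2. Two estimates

**Lemma 5.3.** *There is a constant $C$, independent of $x$ and $t$, such that*

$$
\int_{\Sigma_\mp}\frac{N_\mp\|\Psi_\pm\|^2}{|a|^2}\,\frac{d\xi}{1+\xi^2}\le C .
$$

*Proof.* The function $\varphi=\arg(1-r_+r_-)$ takes values in $[-\pi/2,\pi/2]$. On the real axis,

$$
|\sin\varphi|\le\frac{|r_+-\bar r_-|}{|1-r_+r_-|}=\frac{\big|\det\big(\Psi_+,(\bar\Psi_{-,2},\bar\Psi_{-,1})^T\big)\big|}{|a|}.
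$$

The right side is independent of $x$ and $t$. Hence (5.7) gives $|\varphi|\le C/(1+|\xi|)$ uniformly. Since $r_+r_-\to0$ as $z\to i\infty$,

$$
\log(1-r_+r_-)=\frac1\pi\int\frac{\varphi(\xi)\,d\xi}{\xi-z}.
$$

It follows that $F=(1+r_+r_-)/(1-r_+r_-)$ is bounded at $z=i$, uniformly in $x$ and $t$. As $\operatorname{Re}F>0$ in $\mathbb C_+$, we obtain $\int\operatorname{Re}F\,(1+\xi^2)^{-1}d\xi\le C$.

On the real axis, (5.5) and (5.6) give

$$
\operatorname{Re}F\ge\frac{1-|r_\mp|^2}{|1-r_+r_-|^2}\ge\frac{N_\mp\|\Psi_\pm\|^2}{2|a|^2},
$$

which proves the lemma. ∎

We will use the following form of the Phragmén–Lindelöf principle. Let $\Omega$ be either $\mathbb C_+$ or $(\mathbb C\setminus\mathbb R)\cup O$, where $O$ is a nonempty gap set.

**(PL)** *Let $w$ be subharmonic in $\Omega$, with $w\le C(1+|z|)^{n+1}$, and with $w\le o(|z|)$ in every cone. If $\limsup w\le0$ at all but finitely many boundary points, then $w\le0$.*

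To see this, subtract from $w$ a small positive multiple of $\operatorname{Im}z$ in the first case. In the second case use the even extension of $\operatorname{Im}p_O$, which is harmonic in $\Omega$ and at least $|\operatorname{Im}z|$. The difference is bounded above in every cone. By the classical theorem, it is then bounded above in the angles of opening less than $\pi/(n+1)$ adjoining the real axis. The maximum principle now applies.

**Lemma 5.4.** *Fix $y$ and $b>0$, and set $x=yt$ and $f=f_y$. As $t\to\infty$,*

$$
\int_{-b}^b\big(\log\|\Psi_-\|-tf\big)^+d\xi+\int_{-b}^b\big(\log\|\Psi_+\|+tf\big)^+d\xi=o(t).
$$

*Proof.* We estimate the first integral. The second is treated by exchanging the subscripts $\pm$ and changing the sign of $\phi$, which preserves (2.6).

Let $G$ be the even extension of $\operatorname{Im}\phi(z;y)$ to $\mathbb C$. Let $O$ be the interior of the closure of $J(y)\cup J_+$, and put $Z=\mathbb R\setminus O$ and $\Omega=\mathbb C\setminus Z$. Then $Z\subset\Sigma_+$ and $G=0$ on $Z$. The distribution $\Delta G$ is $2D\,d\xi$ on the real axis, and $D\le0$ on $O$. So $G$ is superharmonic in $\Omega$.

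Let $I$ be the closure of $J_+\setminus\overline{J_-}$. Up to finitely many points, $O\subset J_-\cup I$. By (2.6), $G\ge0$ on $I$.

*Step 1: removal of the jump across $I$.* Denote limits from above and below by $\uparrow$ and $\downarrow$. In the interior of $I$, the solution $\Psi_+$ is analytic, and $a^\downarrow=-\overline{a^\uparrow}\ne0$.

The vector $\Psi_-^\uparrow/a^\uparrow-\Psi_-^\downarrow/a^\downarrow$ has zero determinant with $\Psi_+$, so it is a multiple of $\Psi_+$. Taking its determinant with $\Psi_-^\uparrow$ shows that its norm is $N_-\|\Psi_+\|/|a|^2$.

Set

$$
c(z)=\prod_{e\in\partial I}(z-e)^\ell\,\exp\Big(\frac1{2\pi i}\int_I\frac{\log(a^\downarrow/a^\uparrow)}{\xi-z}\,d\xi\Big).
$$

The logarithm is purely imaginary and Hölder continuous on each component of $I$. We choose the integer $\ell$ so large that $c^\uparrow$ and $c^\downarrow$ are Hölder continuous on $I$ and vanish at $\partial I$. The function $c$ does not depend on $t$. Moreover, $\log|c|$ is locally integrable on $\mathbb R$ and is $O(\log|z|)$ at infinity.

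Since $c^\uparrow a^\uparrow=c^\downarrow a^\downarrow$, the jump $j=\Phi^\uparrow-\Phi^\downarrow$ of $\Phi=c\Psi_-$ across $I$ has norm $|c|N_-\|\Psi_+\|/|a|$. By Lemma 5.3, $j$ is bounded in $L^2(I)$ uniformly in $t$. Let

$$
K(z)=\frac1{2\pi i}\int_I\frac{j(\xi)\,d\xi}{\xi-z}.
$$

Then $\Phi-K$ is analytic in $\Omega$, since the finitely many isolated singularities are removable. Uniformly in $t$, we have $\|K\|\le C/\operatorname{dist}(z,I)$, and the boundary values of $K$ are bounded in $L^2(\mathbb R)$.

*Step 2: a subharmonic function.* Let $\chi$ be the Green function of $\mathbb C\setminus I$ with pole at infinity, extended by zero on $I$. Given $\delta>0$, choose $\tau>0$ such that $G\ge-\delta$ on $\{\chi\le3\tau\}$. Define

$$
\begin{aligned}
w_1&=\log\|\Phi-K\|-tG-2\delta t &&\text{on }\Omega\cap\{\chi<3\tau\},\\
w_2&=\log\|\Phi\|-tG-2\delta t+\chi/\tau-2 &&\text{on }\Omega\cap\{\chi>\tau\}.
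\end{aligned}
$$

Both functions are subharmonic.

On the overlap of their domains, $\|K\|\le C_\delta$. If $w_1$ or $w_2$ is positive at a point of the overlap, then $\|\Phi-K\|$ or $\|\Phi\|$ exceeds $e^{\delta t-1}$ there. For large $t$, the logarithms of these two norms then differ by less than $1/2$. Consequently, on the overlap,

$$
w_2^+\le w_1^+\ \text{ where }\chi<3\tau/2,\qquad w_1^+\le w_2^+\ \text{ where }\chi>5\tau/2 .
$$

Therefore $w=\max(0,w_1,w_2)$, with each term included where it is defined, is subharmonic in $\Omega$. If $I$ is empty, we take instead $c=1$, $K=0$ and $w=(\log\|\Psi_-\|-tG)^+$. In either case the definition gives

$$
\log\|\Phi\|\le tG+2\delta t+w+\log(1+\|K\|). \tag{5.8}
$$

*Step 3: a bound for $w$.* On either side of $Z$,

$$
w\le\log^+\|\Psi_-\|+\log^+\|K\|+C_\delta\log(2+|\xi|).
$$

By Lemma 5.3, (5.7) and the $L^2$ bound on $K$, these boundary values are bounded in $L^3(Z,(1+\xi^2)^{-1}d\xi)$ uniformly in $t$.

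The harmonic measure of $\Omega$ at $i$ has a density on each side of $Z$. This density is locally bounded except for inverse square root singularities at the endpoints, and it is $O(\xi^{-2})$ at infinity. Let $\widehat w\geq 0$ be the harmonic extension to $\Omega$ of the boundary values of $w$. Hölder's inequality gives $\widehat w(i)\le C_\delta$.

For fixed $t$, Lemma 5.2 and (5.7) show that $w\le C(1+|z|)^{n+1}$, and that $w=O(\log|z|)$ in cones. Thus $w\le\widehat w$ by (PL). Since $\widehat w$ is nonnegative and harmonic in $\mathbb C_+$,

$$
\int_{\mathbb R}\frac{w(\xi)}{1+\xi^2}\,d\xi\le\pi\widehat w(i)\le C_\delta .
$$

Inequality (5.8) now bounds the first integral of the lemma by $4b\delta t+C_{\delta,b}$ for large $t$. As $\delta$ is arbitrary, the lemma follows. ∎

### 5.3. Proof of Theorem 5.1

Fix $y$ and put $x=yt$. Take $b$ so large that $J_\pm\subset(-b,b)$ and (5.7) applies for $|\xi|\ge b$. On the real axis, $\operatorname{Re}h_+=\log|\Psi_{+,1}(x,t)/\Psi_{+,1}(0,0)|$, and similarly for $h_-$.

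For $|\xi|>b$, formulae (5.5) and (5.7) give

$$
\operatorname{Re}h_\pm\ge\tfrac12\log\big(1-|r_\pm(0,0)|^2\big)\ge-C/\xi^2 ,
$$

with $C$ independent of $t$.

On $[-b,b]$ we use

$$
|a|\le\|\Psi_+\|\,\|\Psi_-\|,\qquad \|\Psi_+\|\le\sqrt2\,|\Psi_{+,1}|,\qquad \|\Psi_-\|\le\sqrt2\,|\Psi_{-,2}| .
$$

These show that $\operatorname{Re}h_\pm+\log\|\Psi_\mp\|$ is bounded below by an integrable function independent of $t$. By Lemma 5.4,

$$
\int_{-b}^b\operatorname{Re}h_\pm\,d\xi\ge\mp t\int f_y\,d\xi-o(t).
$$

Let $l_\pm$ equal $\operatorname{Re}h_\pm$ on $[-b,b]$ and $-C/\xi^2$ elsewhere. By Lemma 5.2 and (PL), $\operatorname{Re}h_\pm$ dominates the Poisson integral of $l_\pm$ in $\mathbb C_+$. Evaluate this inequality at $z=i\eta$, multiply by $\eta$, and let $\eta\to\infty$. The result is

$$
\mp\tfrac12\operatorname{Re}m(yt,t)\ge\frac1\pi\int l_\pm\,d\xi\ge\mp\frac t\pi\int f_y\,d\xi-o(t).
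$$

The two signs together give

$$
\frac1t\operatorname{Re}m(yt,t)\to\frac2\pi\int f_y\,d\xi .
$$

Since $\partial_xm=|\psi|^2$, formula (3.3) yields

$$
\lim_{t\to\infty}\frac1t\int_{y_1t}^{y_2t}|\psi(x,t)|^2dx=\frac2\pi\int(f_{y_2}-f_{y_1})\,d\xi=\int_{y_1}^{y_2}\overline\rho(y)\,dy .
$$

After rescaling, this is (5.2). ∎

## Appendix A. Global Solutions of the mKdV Equation

Write (1.1) with $\epsilon=1$ as $\psi_t=\mathcal N(\psi)$. Join the two exact plane wave solutions determined by (5.1) with a fixed smooth cutoff in $x$, and call the result $B(x,t)$. All derivatives of $B$ are bounded, and $F=\mathcal N(B)-B_t$ is supported in a fixed $x$-interval.

The difference $w=\psi-B$ satisfies

$$
w_t=\mathcal N(B+w)-\mathcal N(B)+F,\qquad w(\cdot,0)\in C_c^\infty .
$$

The nonlinearity is a transport term with real velocity. The standard energy method therefore gives a local solution in every $H^k$, which continues as long as $\|w\|_{H^2}$ stays bounded.

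We use the conserved densities

$$
e_0=|\psi|^2,\qquad e_1=|\psi_x|^2+|\psi|^4,\qquad e_2=|\psi_{xx}|^2+6|\psi|^2|\psi_x|^2+(\partial_x|\psi|^2)^2+2|\psi|^6 .
$$

Let $E_j'$ be the variational derivative of $e_j$ for the real $L^2$ pairing. Let $\mathcal H_j(t)$ be the integral of $e_j(B+w)$ minus its Taylor polynomial of degree one in $w$.

Conservation means that $\operatorname{Re}\big(\overline{E_j'(\psi)}\,\mathcal N(\psi)\big)$ is a total $x$-derivative for every $\psi$. Its Taylor remainder of order two at $B$ therefore integrates to zero. Differentiating $\mathcal H_j$ and using this fact gives

$$
\frac{d\mathcal H_j}{dt}=-\big\langle E_j'(B),\ \mathcal N(B+w)-\mathcal N(B)-\mathcal N'(B)w\big\rangle+\big\langle w,\ E_j''(B)F\big\rangle .
$$

The remainder of $\mathcal N$ in this formula is $-\frac32\big(|w|^2B_x+2\operatorname{Re}(\bar Bw)w_x+|w|^2w_x\big)$. Hence

$$
\Big|\frac{d\mathcal H_j}{dt}\Big|\le C\big(1+\|w\|_{H^1}^2+\|w\|_{L^4}^4\big),\qquad j=0,1,2 .
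$$

We also have

$$
\mathcal H_0=\|w\|_{L^2}^2,\qquad \mathcal H_1\ge\|w_x\|_{L^2}^2+\tfrac12\|w\|_{L^4}^4-C\|w\|_{L^2}^2 .
$$

Gronwall's inequality for $\mathcal H_1+(C+1)\mathcal H_0$ bounds $\|w\|_{H^1}$ on finite time intervals. It follows that $\mathcal H_2$ is bounded there as well. Since $\mathcal H_2-\|w_{xx}\|_{L^2}^2$ is controlled by $\|w\|_{H^1}$, the $H^2$ norm stays bounded. The solution is therefore global and regular.
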